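\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmn}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\len}{length}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\ol}{\overline}
\newcommand{\lra}{\longrightarrow}

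\begin{document}

\title{The optimal Mazur inequality with torsion and Tate classes over $\bZ_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a smooth proper scheme over a $p$-adic ring of integers, we show that the Hodge polygon of the generic fiber exceeds the Hodge polygon of the crystalline Frobenius by at most the excess of crystalline torsion over \'etale torsion in two consecutive degrees. This bound is optimal. The error term is needed even in the absence of ramification: for every prime $p$, there is a smooth projective scheme over $\bZ_p$ whose generic fiber has only classes of type $(p,p)$ in degree $2p$, while Frobenius is not divisible by $p^p$ on the crystalline cohomology modulo torsion in that degree. In particular, a conjecture of Yang fails over $\bZ_p$.
\end{abstract}

\section*{Introduction}

In \cite{Ma}, Mazur proved that the crystalline Frobenius determines the Hodge numbers of a smooth projective scheme over the Witt vectors, provided that its Hodge cohomology is torsion-free. We study what remains of this theorem when torsion is allowed.

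Let $K$ be a finite extension of $\bQ_p$ with residue field $k$, and put $W=W(k)$. Let $X$ be a smooth proper scheme over $\cO_K$. In each degree $n$ there are two convex polygons with the same end points. The Hodge polygon $\Hdg^n_X$ of the generic fiber has slope $j$ with multiplicity $\dim H^{n-j}(X_K,\Omega^j)$. The abstract Hodge polygon $\Hdg_{\Lambda^n(X)}$ has as its slopes the exponents of the elementary divisors of the Frobenius $F$ on the lattice
\[
 \Lambda^n(X)=H^n_{\crys}(X_k/W)/\textrm{torsion}.
\]
Both polygons lie on or below the Newton polygon. Yang conjectured in \cite[Conjecture 3.11]{Ya} that one always has
\begin{equation}\tag{$*$}\label{eq:conj}
 \Hdg^n_X \leq \Hdg_{\Lambda^n(X)} .
\end{equation}
For example, if $H^{2r}(X_K)$ is purely of type $(r,r)$, then \eqref{eq:conj} says that $F$ is divisible by $p^r$ on $\Lambda^{2r}(X)$.

We put
\[
 \tau_n(X)=\len_W H^n_{\crys}(X_k/W)_{\tor}-\len_{\bZ_p}H^n_{\et}(X_{\ol K},\bZ_p)_{\tor}.
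\]
This is non-negative by Bhatt--Morrow--Scholze \cite{BMS1}. Our first result is the correct form of \eqref{eq:conj}.

\begin{thmn}
We have
\[
 \Hdg^n_X \leq \Hdg_{\Lambda^n(X)}+\tau_n(X)+\tau_{n+1}(X).
\]
For every $p$ and every $m\geq 1$, there is an example with $\tau_n(X)+\tau_{n+1}(X)=m$ in which equality holds at some point.
\end{thmn}

See Theorem \ref{thm:ineq} and Theorem \ref{thm:sharp}. The proof also gives a Hodge--Newton decomposition of $\Lambda^n(X)$ up to the same error (Corollary \ref{cor:HN}).

The examples which show the optimality are defined over a ramified extension of $\bQ_p$. They use a lift of $\alpha_p$, which does not exist over $W$. So one may still hope for \eqref{eq:conj} in the unramified setting of Mazur's theorem, where the two polygons are equal for $n\leq p-2$ by Fontaine--Messing \cite{FM}. Our main theorem is that \eqref{eq:conj} fails there too, by an arbitrary amount.

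\begin{thmn}
Let $p$ be any prime, $n\geq 2p$ and $m\geq 1$. There is a smooth projective scheme $X$ over $\bZ_p$ such that all the slopes of $\Hdg^n_X$ are at least $\lfloor n/2\rfloor$, while at least $m$ slopes of $\Hdg_{\Lambda^n(X)}$ are smaller than $\lfloor n/2\rfloor$.
\end{thmn}

See Theorem \ref{thm:Zp}. We do not know whether \eqref{eq:conj} holds over $\bZ_p$ in the remaining range $p-1\leq n<2p$.

The basic example is a fibration in products of two projective spaces over the product of a supersingular elliptic curve and a Godeaux--Serre variety. The second cohomology of a fiber has a basis $e_\omega,e_\eta$ which is exchanged by $F/p$. The obstruction to extending $e_\omega$ to the total space involves a global $1$-form on the curve, and it disappears on taking the $p$-th power. The obstruction for $e_\eta$ involves a non-zero class in $H^1(\cO)$, and it does not disappear. Hence $e_\omega^p$ extends and $e_\eta^p$ does not, which prevents $F$ from being divisible by $p^p$.

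The inequality is deduced from the Breuil--Kisin cohomology of \cite{BMS2}. The finite length modules which cause the error term were studied by Li--Liu \cite{LL}, and Min \cite{Mi} showed that $\tau_i(X)=0$ if $ei<p-1$, where $e$ is the ramification index of $K$. Our examples use the quotient construction of Serre \cite{Se} and Raynaud \cite{Ra}, as do the examples in \cite[\S 2]{BMS1} and \cite{ABM}. The idea that the $p$-torsion of a supersingular elliptic curve, with its action of $\bF_{p^2}$, produces pathologies in weight $p$ over $W$ is due to Petrov \cite{Pe}, who used it to show that the Hodge--de Rham spectral sequence of a liftable variety need not degenerate. Our computation with $p$-th powers is a de Rham analogue of Kudo's transgression theorem \cite{Ku}.

In Section \ref{sec:BK}, we recall Breuil--Kisin cohomology and prove the inequality. In Section \ref{sec:GS}, we compute what we need of the cohomology of Godeaux--Serre varieties. In Section \ref{sec:SB}, we construct the examples and determine the obstruction to extending classes of degree two. In Section \ref{sec:unr}, we prove the main theorem. In Section \ref{sec:opt}, we prove the optimality.

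\section{Breuil--Kisin cohomology}\label{sec:BK}

Let $K$, $k$, $W$ and $X$ be as in the introduction. Let $\Lambda$ be a lattice in an isocrystal $(D,F)$ over $k$. We call the exponents of the elementary divisors of $F\Lambda$ relative to $\Lambda$ the Hodge slopes of $\Lambda$. For an integer $0\leq i\leq\dim D$, the value $\Hdg_\Lambda(i)$ is the sum of the $i$ smallest Hodge slopes. Equivalently, it is the largest integer $c$ such that $F(\bigwedge^i\Lambda)\subset p^c\bigwedge^i\Lambda$.

\begin{lem}\label{lem:colen}
If $\Lambda'\subset\Lambda$ is a sublattice of colength $c$, then $\lvert\Hdg_\Lambda-\Hdg_{\Lambda'}\rvert\leq c$.
\end{lem}
\begin{proof}
A basis adapted to the inclusion shows that $p^c\bigwedge^i\Lambda\subset\bigwedge^i\Lambda'\subset\bigwedge^i\Lambda$.
\end{proof}

We put $\fS=W[[u]]$, with the Frobenius $\varphi$ sending $u$ to $u^p$. Let $E\in\fS$ be the Eisenstein polynomial of a uniformizer of $K$. By \cite[Theorem 1.2]{BMS2} (see also \cite[Theorem 1.8]{BS}), there is a perfect complex $R\Gamma_{\fS}(X)$ of $\fS$-modules with a Frobenius. Its cohomology groups $\fM^n$ have the following properties.

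\begin{enumerate}
\item[(1)] The complex $R\Gamma_{\fS}(X)\otimes^L_{\fS}\fS/u$ is $R\Gamma_{\crys}(X_k/W)$, compatibly with Frobenius, up to a twist by the Frobenius automorphism of $W$. The twist changes neither lengths nor polygons, and we ignore it.
\item[(2)] There is a Frobenius-equivariant exact sequence
\[
 0\lra\fM^n_{\tor}\lra\fM^n\lra\fM^n_{\mathrm{fr}}\lra\ol{\fM}{}^n\lra 0,
\]
where $\fM^n_{\tor}$ is killed by a power of $p$, $\fM^n_{\mathrm{fr}}$ is finite free, and $\ol{\fM}{}^n$ has finite length (\cite[Proposition 4.3]{BMS1}).
\item[(3)] The localization of $\fM^n_{\tor}$ at the prime $(p)$ has the same length as $H^n_{\et}(X_{\ol K},\bZ_p)_{\tor}$. This follows from the \'etale comparison in \cite[Theorem 14.3]{BMS1}.
\item[(4)] At the prime $(E)$, the map $\varphi^*\fM^n_{\mathrm{fr}}\to\fM^n_{\mathrm{fr}}$ has the elementary divisor $E^j$ with multiplicity $\dim H^{n-j}(X_K,\Omega^j)$. Indeed, after extension of scalars to $B_{\dR}^+$, the two sides become the lattices $H^n_{\dR}(X_K)\otimes B_{\dR}^+$ and $H^n_{\et}(X_{\ol K},\bZ_p)\otimes B_{\dR}^+$ of the de Rham comparison theorem (\cite[\S 13 and Theorem 14.3]{BMS1}).
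\end{enumerate}

\begin{prop}\label{prop:lattices}
There are lattices $\Lambda_0$ and $\Lambda_1\subset\Lambda_0\cap\Lambda^n(X)$ in $\Lambda^n(X)[1/p]$ such that
\[
 \Hdg^n_X\leq\Hdg_{\Lambda_0},\qquad
 \len(\Lambda_0/\Lambda_1)\leq\tau_n(X),\qquad
 \len(\Lambda^n(X)/\Lambda_1)\leq\tau_{n+1}(X).
\]
\end{prop}
\begin{proof}
By (1), we have an exact sequence
\begin{equation}\label{eq:univ}
 0\lra\fM^n/u\lra H^n_{\crys}(X_k/W)\lra\fM^{n+1}[u]\lra 0,
\end{equation}
whose last term has finite length by (2). So we may regard $\Lambda_0=\fM^n_{\mathrm{fr}}/u$ as a lattice in $\Lambda^n(X)[1/p]$. Let $\Lambda_1$ be the image of $\fM^n/u$. Then
\begin{equation}\label{eq:ab}
 \len(\Lambda_0/\Lambda_1)=\len(\ol{\fM}{}^n/u),\qquad
 \len(\Lambda^n(X)/\Lambda_1)\leq\len\fM^{n+1}[u].
\end{equation}
By (4), the entries of a matrix of Frobenius on $\bigwedge^i\fM^n_{\mathrm{fr}}$ are divisible by $E^{\Hdg^n_X(i)}$ in $\fS_{(E)}$, hence in the factorial ring $\fS$. Since $E(0)$ has valuation one, we get $\Hdg^n_X\leq\Hdg_{\Lambda_0}$.

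We put $\fM'=\fM^n/\fM^n_{\tor}$. By (2), we have exact sequences
\[
 0\to\fM^n_{\tor}/u\to\fM^n/u\to\fM'/u\to 0,\qquad
 0\to\ol{\fM}{}^n[u]\to\fM'/u\to\Lambda_0 .
\]
Hence the torsion submodule of $\fM^n/u$ has length $\len(\fM^n_{\tor}/u)+\len\ol{\fM}{}^n[u]$.

For a finitely generated $\fS$-module $Q$ killed by a power of $p$, we have
\[
 \len(Q/u)-\len Q[u]=\len_{\fS_{(p)}}Q_{(p)},
\]
because both sides are additive and they agree for $\fS/p$ and $\fS/(p,u)$. We apply this to $\fM^n_{\tor}$ and $\ol{\fM}{}^n$. By (3) and \eqref{eq:univ}, we obtain
\[
 \tau_n(X)\geq\len\fM^n[u]+\len(\ol{\fM}{}^n/u)
\]
for every $n$. Together with \eqref{eq:ab}, this proves the claim.
\end{proof}

\begin{thm}\label{thm:ineq}
We have $\Hdg^n_X\leq\Hdg_{\Lambda^n(X)}+\tau_n(X)+\tau_{n+1}(X)$.
\end{thm}
\begin{proof}
Apply Lemma \ref{lem:colen} to the two inclusions in Proposition \ref{prop:lattices}.
\end{proof}

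\begin{cor}\label{cor:HN}
Assume that $\Hdg^n_X$ passes through a break point of the Newton polygon of $\Lambda=\Lambda^n(X)$. Let $\Lambda[1/p]=D'\oplus D''$ be the slope decomposition at this point. Then $(\Lambda\cap D')\oplus(\Lambda\cap D'')$ has colength at most $\tau_n(X)+\tau_{n+1}(X)$ in $\Lambda$.
\end{cor}
\begin{proof}
For any lattice $L$, let $g(L)$ be the colength of $(L\cap D')\oplus(L\cap D'')$ in $L$. It is also the colength of $L\cap D'$ in the projection of $L$ to $D'$. If $L$ is enlarged by length one, each of these two lattices in $D'$ is enlarged by length zero or one. Hence $g$ changes by at most one.

The polygon $\Hdg_{\Lambda_0}$ lies between $\Hdg^n_X$ and the Newton polygon, so it passes through the break point. Then $g(\Lambda_0)=0$ by Katz's Hodge--Newton decomposition \cite[Theorem 1.6.1]{Ka}. We conclude by Proposition \ref{prop:lattices}.
\end{proof}

\section{Godeaux--Serre varieties}\label{sec:GS}

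In the rest of the paper, we put $k=\ol{\bF}_p$ and $W=W(k)$, with Frobenius $\sigma$. This extension of the residue field does not change the polygons or the numbers $\tau_n$. For a smooth proper scheme $V$ over a $p$-adic ring of integers, we write
\[
 H^i(V)=H^i_{\crys}(V_k/W),\qquad H^i(V,k)=H^i_{\dR}(V_k/k).
\]
We refer to \cite{BO} for the basic properties of crystalline cohomology.

\begin{lem}\label{lem:curve}
There are an elliptic curve $A$ over $\bZ_p$, an imaginary quadratic field in which $p$ is inert, and an action of its ring of integers $O$ on $A_{\bZ_{p^2}}$, such that $\Gal(\bQ_{p^2}/\bQ_p)$ acts on $O$ by conjugation and $O=\bZ a\oplus\bZ\bar a$ for some $a\in O$.
\end{lem}
\begin{proof}
Take a prime $\ell>3$ such that $\ell\equiv 3 \bmod 4$ and $p$ is inert in $L=\bQ(\sqrt{-\ell})$. We put $a=(1+\sqrt{-\ell})/2$. By \cite{Gr}, there is an elliptic curve over the field $\bQ(j)$ generated by its $j$-invariant which has complex multiplication by $O$ and good reduction outside $\ell$.

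The field $L(j)$ is the Hilbert class field of $L$, and the class number is odd. Hence all the elements of the generalized dihedral group $\Gal(L(j)/\bQ)$ which are non-trivial on $L$ are conjugate. So some Frobenius element at $p$ fixes $j$. This gives an embedding $\bQ(j)\subset\bQ_p$, and we take the resulting curve.
\end{proof}

We put $M=H^1(A)=H^1_{\dR}(A_W/W)$. The ring $O\otimes W\simeq W\times W$ acts on $M$. We get a decomposition $M=W\omega\oplus W\eta$ into eigenspaces, where $\omega$ generates $H^0(A_W,\Omega^1)$. Let $e_\omega,e_\eta\in O\otimes W$ be the corresponding idempotents.

Since $p$ is inert, $1\otimes\sigma$ exchanges $e_\omega$ and $e_\eta$. Hence $F$ exchanges the two eigenspaces. We have $F\omega\in pM$, and $FM$ has colength one in $M$. Therefore
\begin{equation}\label{eq:FM}
 F\eta\in W^\times\omega,\qquad F\omega\in pW^\times\eta .
\end{equation}
In particular, $A_k$ is supersingular.

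We consider a ring $R$ and a finite flat subgroup scheme $G\subset A_R[p]$ in the following two cases.
\begin{itemize}
\item \emph{The unramified case.} We put $R=\bZ_p$ and $G=A[p]$.
\item \emph{The ramified case.} Let $R$ be the ring of integers of a finite extension of $\bQ_{p^2}$ over which a subgroup of order $p$ of $A$ is defined. Let $G$ be the closure of this subgroup. Then $G_k$ is the kernel of Frobenius.
\end{itemize}
The map $H^1(A/G)\to M$ is injective. Its image $M_G$ is $pM$ in the unramified case, and $FM=W\omega\oplus pW\eta$ in the ramified case.

Fix an integer $d\geq 2p+1$. The next lemma is the construction of \cite{Se} and \cite{Ra}.

\begin{lem}\label{lem:GS}
There are a linear action of $G$ on some $\bP^N_R$ and a complete intersection $Y\subset\bP^N_R$ of relative dimension $d$, defined by $G$-invariant forms, such that $G$ acts freely on $Y$ and $Z=Y/G$ is smooth and projective over $R$.
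\end{lem}
\begin{proof}
Let $\bP^N_R$ be the space of lines in $\cO(G)^{\oplus r}$. Let $U$ be the open subscheme where the $r$ components span $\cO(G)$. An element of $G$ which fixes a point of $U$ acts on $\cO(G)$ by a scalar, so it is trivial. Thus $G$ acts freely on $U$, and $U/G$ is smooth.

For large $r$, the complement of $U$ has codimension larger than $d$ in each fiber. Embed $\bP^N_R/G$ into a projective space by invariant forms. By Poonen's Bertini theorem \cite[Theorem 1.2]{Po}, we can choose successively $N-d$ hypersurfaces over the residue field which cut the special fiber of $U/G$ transversally and lower the dimension of its complement at each step. We lift them to $R$. They cut out a projective scheme $Z$ which is contained in $U/G$ and smooth over $R$.
\end{proof}

The special fiber of $Y$ need not be smooth. We therefore work with the $A$-torsor
\[
 T=(Y\times A)/G\lra Z,
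\]
where $G$ acts diagonally. It has a projection to $A/G$. The line bundle $\cO(1)$ on $Y$ descends to $Z$. We write $\xi$ for its Chern class.

\begin{lem}\label{lem:T}
For $i\leq d-2$, we have $H^i(T)=\bigoplus_j H^{i-2j}(A/G)\,\xi^j$. The same holds with coefficients in $k$.
\end{lem}
\begin{proof}
We work over $k$. The smooth variety $T$ is a complete intersection in the projective bundle $\mathbf{P}=(\bP^N\times A)/G$ over $A/G$. Its conormal bundle $\mathcal{N}^\vee$ is a sum of negative powers of $\cO(1)$.

By Bott's formula, we have $H^i(\mathbf{P},\Omega^j_{\mathbf{P}}(-l))=0$ for $l>0$ and $i<N$. The Koszul resolution of $\cO_T$ then shows that, for $i<d$ and $l>0$,
\[
 H^i(T,\Omega^j_{\mathbf{P}}(-l)|_T)=0,\qquad
 H^i(\mathbf{P},\Omega^j_{\mathbf{P}})\simeq H^i(T,\Omega^j_{\mathbf{P}}|_T).
\]
The kernel of $\Omega^j_{\mathbf{P}}|_T\to\Omega^j_T$ is filtered by the bundles $\bigwedge^r\mathcal{N}^\vee\otimes\Omega^{j-r}_T$ with $r\geq1$. By induction on $j$, we get $H^i(T,\Omega^j_T(-l))=0$ for $i+j<d$ and $l>0$. It follows that $H^i(\mathbf{P},\Omega^j_{\mathbf{P}})\simeq H^i(T,\Omega^j_T)$ for $i+j<d$.

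Hence the cone of the restriction map on de Rham cohomology is acyclic in degrees at most $d-2$. By Nakayama's lemma, the same is true for crystalline cohomology. We conclude by the projective bundle formula.
\end{proof}

The torsor $T\to Z$ is \'etale locally trivial, and translations act trivially on the relative cohomology of $A$. So we have a multiplicative Leray spectral sequence
\begin{equation}\label{eq:Leray}
 E_2^{i,j}=H^i(Z)\otimes\textstyle\bigwedge^jM\Rightarrow H^{i+j}(T).
\end{equation}
There is a similar one with coefficients in $k$, and one for each pullback of the torsor. Let $y\colon M\to H^2(Z)$ be the differential $d_2$. We put $y_\omega=y(\omega)$ and $y_\eta=y(\eta)$, and use the same symbols for their images in $H^2(Z,k)$.

\begin{prop}\label{prop:Z}
We have $H^1(Z)=0$, $\ker y=M_G$ and
\[
 y(M)=\ker\bigl(H^2(Z)\to H^2(T)\bigr)=H^2(Z)_{\tor}.
\]
In the ramified case, $H^3(Z)$ is torsion-free.
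\end{prop}
\begin{proof}
By Lemma \ref{lem:T}, the map $H^1(T)\to M$ is injective with image $M_G$, and $H^2(T)$ and $H^3(T)$ are torsion-free. The first claims follow from the five-term exact sequence of \eqref{eq:Leray}.

In the ramified case, $d_2(\omega\wedge\eta)=-y_\eta\otimes\omega$ is non-zero and killed by $p$. So $E_3^{0,2}=p\bigwedge^2M$. This is the image of $H^2(A/G)\subset H^2(T)$, hence $d_3$ vanishes on it. Since $E_2^{1,1}=0$, the map $H^3(Z)\to H^3(T)$ is injective.
\end{proof}

\begin{lem}\label{lem:lambda}
In the unramified case, $y_\omega$ and $y_\eta$ are linearly independent in $H^2(Z,k)$. Further, there is a linear form $\lambda$ on $H^{2p}(Z,k)$ such that
\[
 \lambda(y_\omega^p)=1,\qquad \lambda\bigl(y_\eta H^{2p-2}(Z,k)\bigr)=0 .
\]
\end{lem}
\begin{proof}
We use \eqref{eq:Leray} with coefficients in $k$. The map $H^1(T,k)\to M/p$ is zero, since $M_G=pM$. This gives the linear independence, and shows that $H^1(Z,k)\to H^1(T,k)$ is surjective.

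By Lemma \ref{lem:T}, the ring $H^*(T,k)$ is generated by $H^1(T,k)$ and $\xi$ in degrees at most $d-2$. So it comes from $Z$ in these degrees. Hence $E_3^{i,1}=E_\infty^{i,1}=0$ for $i\leq 2p-2$.

It suffices to show that $y_\omega^j\notin y_\eta H^{2j-2}(Z,k)$ for $1\leq j\leq p$. We use induction on $j$, the case $j=1$ being known. Assume that $j\geq2$ and $y_\omega^j=y_\eta v$. Then $y_\omega^{j-1}\otimes\omega-v\otimes\eta$ is a cycle in $E_2^{2j-2,1}$. So it is equal to
\[
 d_2\bigl(w\otimes(\omega\wedge\eta)\bigr)=wy_\omega\otimes\eta-wy_\eta\otimes\omega
\]
for some $w$. Then $y_\omega^{j-1}=-y_\eta w$, which contradicts the induction hypothesis.
\end{proof}

\section{Severi--Brauer schemes}\label{sec:SB}

Let $f\colon V\to V_0$ be a fiber product of Severi--Brauer schemes over a smooth proper connected $k$-scheme $V_0$. Let $N$ be the second cohomology of a fiber, which is free on the hyperplane classes. The crystal $R^jf_{\crys *}\cO$ is zero for odd $j$, and constant with value $N$ for $j=2$. Hence the cone $\cC$ of $R\Gamma_{\crys}(V_0/W)\to R\Gamma_{\crys}(V/W)$ satisfies
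\[
 H^i(\cC)=0\quad(i<2),\qquad H^2(\cC)=N,\qquad H^3(\cC)=H^1(V_0)\otimes N .
\]
So we have $H^1(V)=H^1(V_0)$ and an exact sequence
\begin{equation}\label{eq:Gysin}
 0\to H^2(V_0)\to H^2(V)\xrightarrow{\rho}N\xrightarrow{\delta}H^3(V_0)\to H^3(V)\to H^1(V_0)\otimes N,
\end{equation}
where $\rho$ is the restriction to a fiber. The map $\delta$ is compatible with base change and with the projections to the factors of $V$. It vanishes for a projective bundle.

Let $S=\Sym^{p^2}A$ be the scheme of effective divisors of degree $p^2$ on $A$. The sum map $s\colon S\to A$ is a projective bundle of relative dimension $p^2-1$. The group $G$ acts on $S$ by translation, and $s$ is $G$-invariant. We put
\[
 P=(Y\times S)/G,\qquad B=A\times Z .
\]
Then $P$ is a Severi--Brauer scheme over $B$. It parametrizes the effective divisors of degree $p^2$ on the fibers of $T\to Z$.

\begin{lem}\label{lem:split}
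The scheme $P$ becomes a projective bundle after the base change by each of the maps
\[
 [p]\times\mathrm{id}\colon B\to B,\qquad \{0\}\times Z\to B,\qquad A\times T\to B .
\]
\end{lem}
\begin{proof}
For a point $x$ of $A$, the divisor $[p]^{-1}(x)$ is $G$-invariant and has sum $px$. This gives a section in the first two cases, and a Severi--Brauer scheme with a section is a projective bundle.

In the third case, let $t$ be the coordinate on the factor $A$ of $Y\times A$. Then $p^2t$ is a well-defined map $T\to A$. Translation of divisors by $-t$ identifies the base change of $P$ with the pullback of $S\to A$ by $x-p^2t\colon A\times T\to A$.
\end{proof}

Since $H^1(Z)=0$, we have $H^1(B)=M$ and $H^3(B)=H^3(Z)\oplus(M\otimes H^2(Z))$. We put
\[
 \theta=\omega\otimes y_\eta-\eta\otimes y_\omega\in H^3(B).
\]
By Proposition \ref{prop:Z}, this is non-zero in both cases.

\begin{prop}\label{prop:delta}
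Let $h$ be the hyperplane class of a fiber of $P\to B$. Then $\delta(h)\in W^\times\theta$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:split}, the class $\delta(h)$ vanishes on $\{0\}\times Z$ and on $A\times T$. So it lies in $M\otimes y(M)$ by Proposition \ref{prop:Z}. In particular, $p\delta(h)=0$. By \eqref{eq:Gysin}, it suffices to show that $\theta$ maps to zero in $H^3(P)$.

We consider the $A$-torsor $P\times_ZT\to P$. It contains the universal divisor $\cD$ and the pullback $\cD_0$ of the divisor $(Y\times A[p])/G\subset T$. Both have degree $p^2$ on the fibers. Hence the Chern class of $\cO(\cD-\cD_0)$ defines an element
\[
 \kappa\in E_\infty^{1,1}\subset E_2^{1,1}=H^1(P)\otimes M=M\otimes M
\]
in the Leray spectral sequence of this torsor.

We compute $\kappa$ on the fiber $S\times A$ over a point of $Z(k)$. By the seesaw principle, $\cO(\cD)$ is there the pullback under $s\times\mathrm{id}$ of the line bundle of the diagonal of $A\times A$, up to line bundles from the two factors. So $\kappa$ is a unit multiple of $\omega\otimes\eta-\eta\otimes\omega$ by Poincar\'e duality. Now $d_2\kappa=0$, and $d_2\kappa$ is a unit multiple of the image of $\theta$ in $H^3(P)$.
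\end{proof}

For $b\in O$, let $P_b\to B$ be the base change of $P$ by $b\times\mathrm{id}\colon B\to B$. In the ramified case, we put
\[
 X=P_a\times_BP_{\bar a}.
\]
In the unramified case, we define $X$ as the Weil restriction of $P_a$ along the finite \'etale map $B_{\bZ_{p^2}}\to B$. Its base change to $\bZ_{p^2}$ is again $P_a\times_BP_{\bar a}$, since $P$ is defined over $\bZ_p$. In both cases, $X$ is smooth and projective over $R$.

In the sequel, $N$ is the second cohomology of a fiber of $X\to B$. We identify $N$ with $O\otimes W$ by sending the two hyperplane classes to $a\otimes1$ and $\bar a\otimes1$.

\begin{cor}\label{cor:N}
We have $Fe_\omega=pe_\eta$ and $Fe_\eta=pe_\omega$ in $N$. For some $c\in W^\times$, we have
\[
 \delta(e_\omega)=c\,\omega\otimes y_\eta,\qquad \delta(e_\eta)=-c\,\eta\otimes y_\omega .
\]
\end{cor}
\begin{proof}
The Frobenius on $N$ is $p(1\otimes\sigma)$. We write $\delta(h)=c\theta$ in Proposition \ref{prop:delta}. By functoriality, we have $\delta(b)=c(b\otimes1)\theta$ for $b=a$ and $b=\bar a$, where $b$ acts on the factor $M$. By linearity, this holds for every $b\in O\otimes W$.
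\end{proof}

For $m\geq1$, let $X_m$ be the fiber product of $m$ copies of $X$ over $A$. It is a fiber product of $2m$ Severi--Brauer schemes over $A\times Z^m$.

\begin{lem}\label{lem:generic}
In degrees smaller than $d$, the generic fiber of $X_m$ has only Hodge types $(i,j)$ with $\lvert i-j\rvert\leq1$.
\end{lem}
\begin{proof}
We may work over $\mathbb{C}$. There $Y\to Z$ is finite \'etale, so $Y$ is a smooth complete intersection. Hence the rational cohomology of $Z$ in degrees smaller than $d$ is spanned by powers of the hyperplane class. By the Leray--Hirsch theorem, the rational cohomology of $X_m$ is generated over that of $A\times Z^m$ by the relative canonical classes of the Severi--Brauer schemes.
\end{proof}

\section{The unramified case}\label{sec:unr}

We assume that $R=\bZ_p$ and $G=A[p]$ in this section. Since $p\leq p^2-1$, the cohomology of a fiber of $X\to B$ in degree $2p$ is $\Sym^pN$. We write
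\[
 \rho\colon H^{2p}(X)\lra\Sym^pN
\]
for the restriction to a fiber, and similarly with coefficients in $k$.

\begin{prop}\label{prop:lift}
The class $e_\omega^p$ belongs to $\rho(H^{2p}(X))$.
\end{prop}
\begin{proof}
We extend scalars to $W$ and compute crystalline cohomology by de Rham complexes. We have an exact sequence
\[
 0\lra I\lra\Omega^\bullet_{X/W}\lra\Omega^\bullet_{X/A}\lra0,
\]
where $I=\omega\wedge\Omega^\bullet_{X/W}$ is a differential graded ideal of square zero. Hence the connecting map
\[
 \partial\colon H^*(X,\Omega^\bullet_{X/A})\lra H^{*+1}(X,I)
\]
is a derivation. The restriction to a fiber of $X\to B$ factors through $\Omega^\bullet_{X/A}$.

Let $\cC$ be the cone in Section \ref{sec:SB} for $X\to B$. Let $\cC'$ be the cone of $R\Gamma(B,\Omega^\bullet_{B/A})\to R\Gamma(X,\Omega^\bullet_{X/A})$. Let $e'\in H^2(\cC')$ be the image of $e_\omega\in N=H^2(\cC)$.

The boundary of $e'$ in $H^3(B,\Omega^\bullet_{B/A})$ is the image of $\delta(e_\omega)=c\,\omega\otimes y_\eta$. It is zero, because $\omega$ is a $1$-form on $A$. Hence $e'$ comes from a class $\varepsilon\in H^2(X,\Omega^\bullet_{X/A})$. The restriction of $\varepsilon$ to a fiber is $e_\omega$.

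Since $p\delta(e_\omega)=0$, there is $v\in H^2(X)$ which maps to $pe_\omega\in H^2(\cC)$. The difference between $p\varepsilon$ and the image of $v$ comes from $H^2(B,\Omega^\bullet_{B/A})$. This group is $H^2(Z)$, by the K\"unneth formula and $H^1(Z)=0$. Therefore $p\varepsilon$ is in the image of $H^2(X)$, and $p\,\partial\varepsilon=0$. We obtain
\[
 \partial(\varepsilon^p)=p\,\varepsilon^{p-1}\partial\varepsilon=0 .
\]
So $\varepsilon^p$ lifts to a class in $H^{2p}(X)$, whose restriction to a fiber is $e_\omega^p$.
\end{proof}

Next we work over $k$. Let $\cH^i$ be the relative de Rham cohomology of $X_k\to A_k$, with the Gauss--Manin connection $\nabla$ of \cite{KO}. It contains $H^i(Z,k)\otimes\cO_A$ with the trivial connection.

Over a point of $Z(k)$, the scheme $X_k$ is a product of two projective bundles over $A_k$. The restriction to it gives horizontal maps $\cH^{2j}\to\Sym^jN\otimes\cO_A$ for $j\leq p$, where the target has the trivial connection.

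\begin{lem}\label{lem:local}
There are an affine open cover $\{U_i\}$ of $A_k$, a \v{C}ech--de Rham cocycle $(f_{ij},\eta_i)$ representing a non-zero multiple of $\eta$ in $H^1(A,k)$, lifts $t_i\in\cH^2(U_i)$ of $e_\eta$, and a lift $t'\in\cH^2(A_k)$ of $e_\omega$, such that
\[
 t_j-t_i=f_{ij}\,y_\omega,\qquad \nabla t_i=\eta_i\otimes y_\omega,\qquad \nabla t'\in k\,\omega\otimes y_\eta .
\]
Further, we have
\[
 \cH^{2p}|_{U_i}=\bigoplus_{\alpha+\beta\leq p}\bigl(H^{2(p-\alpha-\beta)}(Z,k)\otimes\cO_{U_i}\bigr)\,t_i^\alpha t'^\beta .
\]
\end{lem}
\begin{proof}
By Lemma \ref{lem:split}, the schemes $P_a$ and $P_{\bar a}$ become projective bundles over $B$ after the faithfully flat base change $[p]\colon A_k\to A_k$. By flat base change and the projective bundle formula, the sequence
\begin{equation}\label{eq:H2}
 0\lra H^2(Z,k)\otimes\cO_A\lra\cH^2\lra N\otimes\cO_A\lra0
\end{equation}
is exact, and the last claim holds for any local lifts of a basis of $N$.

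We compute the class of \eqref{eq:H2} as an extension of bundles with connection. There is an analogous sequence for $P$, whose middle term we denote by $\cH^2_P$ and whose last term is $\cO_A$. Its class spans the kernel of
\[
 H^1(A,k)\otimes H^2(Z,k)\lra H^1_{\dR}(A_k,\cH^2_P).
\]
The target is the term $E_2^{1,2}=E_\infty^{1,2}$ of the Leray spectral sequence for $P_k$ over the curve $A_k$. The reduction of $\theta$ is non-zero by Lemma \ref{lem:lambda}. It lies in this kernel, since $\theta$ maps to zero in $H^3(P)$. Hence the class for $P$ is $c'\theta$ with $c'\in k^\times$.

As in Corollary \ref{cor:N}, it follows that the class of \eqref{eq:H2} sends $e_\omega$ to $c'\omega\otimes y_\eta$ and $e_\eta$ to $-c'\eta\otimes y_\omega$. Local lifts of $e_\omega$ or $e_\eta$ give a cocycle for the corresponding class, and every cocycle in the class arises from a suitable choice of lifts. For $\omega$, we use the cocycle $(0,\omega)$.
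\end{proof}

\begin{prop}\label{prop:nolift}
The class $e_\eta^p\in\Sym^pN\otimes k$ does not belong to $\rho(H^{2p}(X,k))$.
\end{prop}
\begin{proof}
Assume that $\rho(v)=e_\eta^p$. The class $v$ gives a global horizontal section of $\cH^{2p}$. On $U_i$, we write this section as $\sum c_{\alpha\beta,i}\,t_i^\alpha t'^\beta$ according to Lemma \ref{lem:local}. Its image in $\Sym^pN\otimes\cO_A$ is a global section, hence constant. So $c_{p0,i}=1$.

With $\lambda$ as in Lemma \ref{lem:lambda}, we put
\[
 g_i(t)=\sum_{\alpha=0}^p\lambda(c_{\alpha0,i}\,y_\omega^\alpha)\,t^\alpha\in\cO(U_i)[t].
\]
This is monic of degree $p$. The gluing condition and the horizontality give
\[
 g_j(t+f_{ij})=g_i(t),\qquad dg_i+\frac{\partial g_i}{\partial t}\,\eta_i=0,
\]
where $d$ acts on the coefficients. In the second equation, the terms coming from $\nabla t'$ do not appear, since they are multiples of $y_\eta$ and are killed by $\lambda$. We write $g_i=t^p+r_i$. Then $\deg r_i\leq p-1$, and we have
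\begin{equation}\label{eq:r}
 r_j(t+f_{ij})-r_i(t)=-f_{ij}^p,\qquad dr_i+\frac{\partial r_i}{\partial t}\,\eta_i=0 .
\end{equation}

Assume that the largest degree $l$ of the $r_i$ is at least $2$. By \eqref{eq:r}, the coefficients of $t^l$ glue to a non-zero constant $\gamma$. The coefficients $b_i$ of $t^{l-1}$ satisfy
\[
 b_j-b_i=-l\gamma f_{ij},\qquad db_i=-l\gamma\eta_i .
\]
Since $l\gamma\neq0$ in $k$, the cocycle $(f_{ij},\eta_i)$ is a coboundary. This is a contradiction.

Hence $r_i=\gamma t+b_i$ for some $\gamma\in k$ and $b_i\in\cO(U_i)$. Now \eqref{eq:r} says that
\[
 (f_{ij}^p,0)+\gamma(f_{ij},\eta_i)=-(b_j-b_i,db_i).
\]
The cocycle $(f_{ij}^p,0)$ is the image of $(f_{ij},\eta_i)$ under the absolute Frobenius. So $F\eta\in k\eta$ in $H^1(A,k)$. This contradicts \eqref{eq:FM}.
\end{proof}

\begin{cor}\label{cor:notdiv}
The Frobenius is not divisible by $p^p$ on $\Lambda^{2p}(X)$.
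\end{cor}
\begin{proof}
The map $\rho$ commutes with $F$. It factors through $\Lambda^{2p}(X)$, since $\Sym^pN$ is torsion-free. By Proposition \ref{prop:lift}, there is $v\in\Lambda^{2p}(X)$ such that $\rho(v)=e_\omega^p$. By Corollary \ref{cor:N}, we have $\rho(Fv)=p^pe_\eta^p$. If $Fv=p^pv'$, then $\rho(v')=e_\eta^p$. Lifting $v'$ to $H^{2p}(X)$ and reducing modulo $p$, we get a contradiction to Proposition \ref{prop:nolift}.
\end{proof}

\begin{thm}\label{thm:Zp}
Let $n\geq2p$ and $m\geq1$. There is a smooth projective scheme $V$ over $\bZ_p$ with geometrically connected fibers such that
\[
 H^{n-j}(V_{\bQ_p},\Omega^j)=0\quad\textrm{for }\lvert n-2j\rvert>1,
\]
and $\Lambda^n(V)$ has at least $m$ Hodge slopes smaller than $\lfloor n/2\rfloor$. In particular,
\[
 \Hdg^n_V(m)\geq\Hdg_{\Lambda^n(V)}(m)+m .
\]
\end{thm}
\begin{proof}
We take $d>n$. The map $X_k\to A_k$ has a section, because $X_k$ contains a product of projective bundles over the curve $A_k$. So the $i$-th projection $X_{m,k}\to X_k$ has a section whose composites with the other projections factor through $A_k$. Since $H^{2p}(A)=0$, the $F$-crystal $\Lambda^{2p}(X)^{\oplus m}$ is a direct summand of $\Lambda^{2p}(X_m)$. By Corollary \ref{cor:notdiv}, the latter has at least $m$ Hodge slopes smaller than $p$.

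We put $r=\lfloor n/2\rfloor-p$. Let $V=X_m\times\bP^r$ if $n$ is even, and $V=X_m\times A\times\bP^r$ if $n$ is odd. The claim on the generic fiber follows from Lemma \ref{lem:generic} and the K\"unneth formula.

The $F$-crystal $\Lambda^n(V)$ has a direct summand $\Lambda^{2p}(X_m)(-r)$ in the even case, and $\Lambda^{2p}(X_m)\otimes M(-r)$ in the odd case. The twist raises the Hodge slopes by $r$, and $M$ has a Hodge slope $0$. Hence we have the claim.
\end{proof}

\begin{rem}
The gap between the first slopes is unbounded over $\bZ_p$ as well. Take $d>2pr$, and consider the product $X^r$ over $\bZ_p$ in degree $2pr$. By Lemma \ref{lem:generic}, the slopes of $\Hdg^{2pr}_{X^r}$ are at least $pr-r/2$. On the other hand, the direct summand $\Lambda^{2p}(X)^{\otimes r}$ of $\Lambda^{2pr}(X^r)$ has a Hodge slope at most $pr-r$.
\end{rem}

\section{Optimality}\label{sec:opt}

In this section, we are in the ramified case, where $G$ has order $p$.

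\begin{thm}\label{thm:sharp}
For every $m\geq1$, we have
\[
 \Hdg^2_{X_m}(m)=m,\qquad \Hdg_{\Lambda^2(X_m)}(m)=0,\qquad \tau_2(X_m)=0,\qquad \tau_3(X_m)=m .
\]
\end{thm}
\begin{proof}
By Proposition \ref{prop:Z}, we have $y_\omega=0$, and $H^2(Z)_{\tor}$ has length one and is generated by $y_\eta$. We apply \eqref{eq:Gysin} to $X_m\to B_m=A\times Z^m$. The map $\delta\colon N^{\oplus m}\to H^3(B_m)$ sends the $i$-th copy of $N$ into the K\"unneth summand $M\otimes H^2(Z)$ belonging to the $i$-th copy of $Z$. By Corollary \ref{cor:N}, the image of $\delta$ has length $m$, and
\[
 \ker\delta=(We_\eta\oplus pWe_\omega)^{\oplus m}.
\]
This is a quotient of the $F$-crystal $\Lambda^2(X_m)$. The element $Fe_\eta=pe_\omega$ is part of a basis of $We_\eta\oplus pWe_\omega$. Hence $F$ has rank at least $m$ on $\Lambda^2(X_m)/p$, which means that $\Hdg_{\Lambda^2(X_m)}(m)=0$. By Lemma \ref{lem:generic}, all the slopes of $\Hdg^2_{X_m}$ are $1$.

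We compute the crystalline torsion. Recall that $H^1(Z)=0$ and that $H^3(Z)$ is torsion-free. By the K\"unneth formula, the torsion of $H^2(Z^m)$ has length $m$. The torsion of $H^3(Z^m)$ has length $\binom m2$, with one term $\mathrm{Tor}_1^W(H^2(Z),H^2(Z))$ for each pair of factors. So the torsion of $H^2(B_m)$ and $H^3(B_m)$ has length $m$ and $\binom m2+2m$ respectively. The modules $N$ and $H^1(B_m)$ are torsion-free. Hence \eqref{eq:Gysin} gives
\[
 \len H^2(X_m)_{\tor}=m,\qquad \len H^3(X_m)_{\tor}=\binom m2+m .
\]

We turn to the geometric generic fibers. There $Y$ is a smooth complete intersection of dimension at least two, so it is simply connected. Hence $Z$ has fundamental group $\bZ/p$. This gives $H^1_{\et}(Z,\bZ_p)=0$ and $H^2_{\et}(Z,\bZ_p)_{\tor}\simeq\bZ/p$. So the \'etale torsion of $Z^m$ has length at least $m$ in degree $2$, and at least $\binom m2$ in degree $3$.

The map $X_m\to Z^m$ has a section, given by $0\in A$ and the divisor $A[p]$. Therefore the same lower bounds hold for $X_m$. We obtain $\tau_2(X_m)\leq0$ and $\tau_3(X_m)\leq m$. Since $\tau_2(X_m)+\tau_3(X_m)\geq m$ by Theorem \ref{thm:ineq}, both inequalities are equalities.
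\end{proof}

\begin{rem}
Let $r$ be the relative dimension of $X_m$, and put $n=2r-2$. By Poincar\'e duality, the difference $\Hdg^n_{X_m}-\Hdg_{\Lambda^n(X_m)}$ also takes the value $m$, and we have $\tau_n(X_m)=\tau_3(X_m)=m$ and $\tau_{n+1}(X_m)=\tau_2(X_m)=0$. Hence neither of the two error terms in Theorem \ref{thm:ineq} can be replaced by a smaller multiple of itself.
\end{rem}

\end{document}
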